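# Exact evolution of a fermionic condensate after an interaction quench at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the time-dependent BCS equations of a homogeneous three-dimensional Fermi gas after an interaction quench, for any quench depth, any initial temperature below $T_c$, and all times. The order parameter follows from one linear integral equation whose kernel has a closed-form Laplace transform. Its squared modulus is the second derivative of the logarithm of a Fredholm determinant. We prove that there are at most two of the spectral roots that label the long-time regimes, at any temperature, and we give an explicit criterion for each regime. Near $T_c$, shallow quenches at positive chemical potential collapse onto a universal one-parameter family of curves. At fixed depth, the regime of damped oscillations survives up to $T_c$ whenever the final interaction binds a dimer in the medium.

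*Introduction.*—A sudden change of the attraction between paired fermions makes the modulus of the order parameter oscillate. For a small change, the oscillations decay as $t^{-1/2}$ on the BCS side of the crossover [1] and as $t^{-3/2}$ on the BEC side [2]. Experiments with atomic gases and cavity simulators now follow this motion in real time [3–5]. They do so over finite time windows, and not always at low temperature or small depth.

Theory covers these conditions only in part. The mean-field equations are integrable, but their general solution is known for a finite number of levels, through theta functions whose genus grows with that number [6]. For a continuum, integrability has been used to predict the state at $t\to\infty$ [7–9]. This gave the zero-temperature quench diagram of Ref. [10], with a vanishing gap (regime I), a constant gap (regime II) and persistent oscillations (regime III). Thermal initial states have been studied for superconductors [11,12]. For the crossover, Kurkjian *et al.* [13] obtained $\Delta(t)$ at nonzero temperature to first order in the quench depth. They simulated deeper quenches, and argued that regimes I and III hide regime II as $T\to T_c$.

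Here we remove the restriction to first order, and obtain $\Delta(t)$ exactly at every time, depth and temperature. We then classify the regimes at nonzero temperature and determine the whole quench diagram near $T_c$. It confirms the picture of Ref. [13] in one part of the crossover and corrects it in the rest. All proofs are in the Supplementary material.

*Model.*—We take a balanced gas of fermions of mass $m$ with contact interactions, and set $\hbar=k_B=1$. The occupation $n$ and the pair amplitude $c$ at kinetic energy $\varepsilon=k^2/2m$ obey

$$
i\partial_t c=2\varepsilon c+\Delta(1-2n),\qquad i\partial_t n=\Delta c^*-\Delta^*c,\qquad \Delta=g\nu\int_0^\Lambda\!\sqrt\varepsilon\,c\,d\varepsilon, \tag{1}
$$

with $\nu=(2m)^{3/2}/4\pi^2$. The zero-range limit is $\Lambda\to\infty$ at fixed scattering length $a$, where $1/g=m/4\pi a-\nu\sqrt\Lambda$.

The initial state is the BCS equilibrium at temperature $T\ge0$, chemical potential $\mu$, gap $\Delta_i>0$ and scattering length $a_i$:

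$$
n=\tfrac12-\xi h,\qquad c=-\Delta_i h,\qquad h=\frac{\tanh(E/2T)}{2E}, \tag{2}
$$

with $\xi=\varepsilon-\mu$ and $E=\sqrt{\xi^2+\Delta_i^2}$. At $t=0$ the scattering length jumps to $a_f$. We measure the depth by

$$
\delta=\frac1{\sqrt{8m}}\left(\frac1{a_f}-\frac1{a_i}\right), \tag{3}
$$

which is positive when the attraction increases. The state and the quench enter the solution through two functions of a complex energy $z$:

$$
G(z)=\frac1\pi\int_0^\Lambda\frac{\sqrt\varepsilon\,h(\varepsilon)}{\varepsilon-z}\,d\varepsilon,\qquad w(z)=z-\mu+\frac{\delta}{G(z)}. \tag{4}
$$

Both have finite limits as $\Lambda\to\infty$.

*Exact evolution.*—Define a function $A(s)$ by its Laplace transform,

$$
\hat A(z)\equiv\int_0^\infty A(s)\,e^{2izs}ds=\frac{i\Delta_i}{w(z)+\sqrt{w(z)^2+\Delta_i^2}}, \tag{5}
$$

for large $\operatorname{Im}z$, with the square root close to $w$. Let $K_t$ be the convolution by $A$ on the interval $(0,t)$,

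$$
(K_tf)(s)=\int_0^sA(s-s')f(s')\,ds'. \tag{6}
$$

Our main result is that, for all $t>0$, all $\delta$ and all $T<T_c$,

$$
\boxed{\;\Delta(t)=p_t(t),\qquad\text{where}\quad (1+K_tK_t^\dagger)\,p_t=A\ \text{ on }(0,t).\;} \tag{7}
$$

The operator in Eq. (7) is bounded below by $1$, so the equation always has a unique solution. The modulus of the order parameter, and hence the BCS contact $m^2|\Delta|^2$, is given by

$$
|\Delta(t)|^2=\frac{d^2}{dt^2}\ln\det(1+K_tK_t^\dagger). \tag{8}
$$

These formulas hold at any sufficiently large cutoff. As $\Lambda\to\infty$, the solution of Eq. (1) converges in mean square, on every finite time interval, to the function given by Eq. (7) with $\Lambda=\infty$. The same $p_t$ gives the propagator of each pair [Eq. (S5)], and therefore $n$ and $c$.

Equation (7) replaces the linear-response integral of Ref. [13] [Eq. (6) there] by a formula with no small parameter. It works because the Bogoliubov equations, read as equations in $t$, form a Zakharov–Shabat system with potential $\Delta(t)$. The Weyl function of that system, $i\hat A$, is fixed by an eigenvector of the Lax matrix of Ref. [6] at $t=0$, so it is known in advance.

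Recovering a potential from its Weyl function is an established technique, developed for this system by Sakhnovich and co-workers [14]. The function $A$ is an analogue of Simon's amplitude [15], and Eq. (8) is an analogue of Dyson's formula [16]. What is new, to our knowledge, is the resulting solution of the continuum quench problem, with the explicit kernel (5) and its zero-range limit.

*Regimes at nonzero temperature.*—From now on $\Lambda=\infty$. The branch points of $\hat A$ in the upper half-plane are the solutions of

$$
w(z)=\pm i\Delta_i. \tag{9}
$$

We denote their numbers by $N_\pm$. They are the isolated Lax roots of Refs. [7–10], where no root signals regime I, one root $z_*$ signals regime II with $\Delta_\infty=\operatorname{Im}z_*$, and two roots signal regime III.

We adopt this correspondence to name the regimes and to define $\Delta_\infty$. It rests on a few-spin reduction that we do not rederive, so what we prove below are statements about the roots. For regime I, Eq. (7) also gives a direct dynamical statement: $\int_0^\infty|\Delta|^2dt$ is finite if and only if there is no root.

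To first order in $\delta$, Eq. (9) gives $\Delta_\infty-\Delta_i=\delta\operatorname{Im}G/|G|^2$, with $G$ taken at $\mu+i\Delta_i$. This is the asymptotic gap of Ref. [13] [Eq. (8) there].

Beyond first order, integrability alone would allow more roots and quasiperiodic motion [7]. We prove that a thermal state never produces them:

$$
N_+\le1,\qquad N_-\le1\qquad\text{for all }T,\ a_i,\ a_f. \tag{10}
$$

The regime can be read off from real functions of an energy $x>0$. With $\xi$, $E$ and $h$ evaluated at $\varepsilon=x$, and $P(x)=\operatorname{Re}G(x+i0)$, set

$$
M(x)=\tfrac12\sqrt x\,E\tanh\frac E{2T},\qquad R_\pm(x)=\Delta_iP(x)\mp\xi\sqrt x\,h. \tag{11}
$$

The equation $M(x)=|\delta|\Delta_i$ has one or three solutions. Leaving aside the borderline depths, where a solution is multiple or the relevant $R_\pm$ vanishes on it, we find:

- For $\delta<0$, the gas is in regime I if $R_+<0$ at the largest solution, and in regime II otherwise.
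- For $\delta>0$, the gas is in regime III if there are three solutions and the signs of $R_-$ on them are $(+,-,+)$, and in regime II otherwise.

In particular, regime III never occurs for $\mu\le0$. For $\mu>0$ it ends at a finite depth, as was found at $T=0$ in Ref. [10].

At weak coupling, where $P(\mu)$ is negligible against $\sqrt\mu\,h(\mu)$, $R_\pm$ vanish at $x\simeq\mu$. Regime II around $\delta=0$ is then bounded by $|1/a_f-1/a_i|=k_F\tanh(\Delta_i/2T)$. At $T=0$ this is the threshold of Ref. [8].

*Quenches near the critical temperature.*—Let $T\to T_c$ at fixed $a_i$ and density, so that $\Delta_i\to0$ and $\mu\to\mu_c$. We assume $\mu_c\neq0$ and mark quantities at the critical point by an index $c$. Two depths control the diagram.

The first exists for $\mu_c>0$ and vanishes with the gap:

$$
\delta_*=(1+r^2)\frac{\sqrt{\mu_c}}{4T_c}\,\Delta_i,\qquad r=\frac{4T_c\,P_c(\mu_c)}{\sqrt{\mu_c}}. \tag{12}
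$$

The second, $\delta_c=\mu_cG_c(0)$, stays finite. It corresponds to $a_f=a_*$, where

$$
\frac1{a_*}=\frac4\pi\int_0^\infty\frac{dk}{1+e^{(k^2/2m-\mu_c)/T_c}}. \tag{13}
$$

This is the threshold at which a dimer at rest binds in the presence of Pauli blocking. For $T$ close enough to $T_c$, the complete sequence of regimes with increasing $\delta$ is

$$
\begin{aligned}
\mu_c>0:&\quad \mathrm{I}\ \xrightarrow{\,-\delta_*\,}\ \mathrm{II}\ \xrightarrow{\,\delta_*\,}\ \mathrm{III}\ \xrightarrow{\,\delta_c\,}\ \mathrm{II},\\
\mu_c<0:&\quad \mathrm{I}\ \xrightarrow{\,\delta_c\,}\ \mathrm{II}.
\end{aligned} \tag{14}
$$

The relative corrections to the thresholds vanish at $T_c$.

For $\mu_c>0$, the central window closes as $\Delta_i\propto\sqrt{T_c-T}$. This explains the disappearance of regime II in the simulations of Ref. [13], which all have $\mu_c>0$ and $1/a_f\le0$.

Regime II does not disappear in general, however. It survives at fixed depth whenever $1/a_f>1/a_*$, with

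$$
\frac{\Delta_\infty}{\Delta_i}\to\frac1{w_c'(z_0)}, \tag{15}
$$

where $z_0$ is the unique negative zero of $w_c$. For $\mu_c<0$ this covers every quench to stronger attraction and a finite range of quenches towards the normal phase. Deep on the BEC side, where $h\simeq1/2\xi$, the ratio (15) becomes $2a_i/(a_i+a_f)$.

For $\mu_c>0$, the whole time dependence in and around the central window is universal. At fixed $\lambda=\delta/\delta_*$, and uniformly on bounded intervals of $\tau=\Delta_it$,

$$
\frac{|\Delta(t)|}{\Delta_i}\to|\Phi_\lambda(\tau)|, \tag{16}
$$

where $\Phi_\lambda$ is given by Eq. (7) with the kernel

$$
A_\lambda(\tau)=e^{2\lambda\tau}\,\frac{I_1(2\tau)}{\tau} \tag{17}
$$

and $I_1$ is a modified Bessel function. Iterating Eq. (7) gives

$$
\Phi_\lambda=1+2\lambda\tau+2\lambda^2\tau^2+\tfrac23\lambda(2\lambda^2-1)\tau^3+\dots
$$

The same curves thus describe the weak-coupling and the unitary gas, although the latter has no particle-hole symmetry.

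In this limit the roots have imaginary parts $(\lambda\pm1)\Delta_i$, whenever these are positive. Hence

$$
\Delta_\infty=(1+\lambda)\Delta_i\qquad\text{for }-1<\lambda<1. \tag{18}
$$

The first-order formula for $\Delta_\infty$ therefore holds across the whole window, while the gap ranges from $0$ to $2\Delta_i$. In equilibrium the gap already closes at a depth of order $\Delta_i^2\ll\delta_*$. Most quenches with $-1<\lambda<0$ thus keep a nonzero gap although the final equilibrium is normal. This agrees with the absence of collisionless relaxation just above $T_c$ proved in Ref. [17].

*Conclusion.*—Within time-dependent BCS theory, a quench of any depth from any thermal superfluid state reduces to the linear problem (7). Only three root configurations occur, and near $T_c$ their boundaries are explicit. Away from $T_c$ our criterion decides the regime of a given quench, but we have not shown that each boundary is crossed only once as the depth varies. We have also left open the extraction of the long-time tails from Eq. (7). Collisions and noncondensed pairs lie outside the model, and will limit the time over which Eq. (16) can be observed.

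## References

[1] A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).
[2] V. Gurarie, Phys. Rev. Lett. **103**, 075301 (2009).
[3] P. Dyke *et al.*, arXiv:2310.03452.
[4] M. Breyer, D. Eberz, A. Kell and M. Köhl, SciPost Phys. **18**, 053 (2025).
[5] C. Maruko *et al.*, arXiv:2610.14171.
[6] E. A. Yuzbashyan, B. L. Altshuler, V. B. Kuznetsov and V. Z. Enolskii, J. Phys. A **38**, 7831 (2005).
[7] E. A. Yuzbashyan, O. Tsyplyatyev and B. L. Altshuler, Phys. Rev. Lett. **96**, 097005 (2006).
[8] R. A. Barankov and L. S. Levitov, Phys. Rev. Lett. **96**, 230403 (2006).
[9] E. A. Yuzbashyan and M. Dzero, Phys. Rev. Lett. **96**, 230404 (2006).
[10] E. A. Yuzbashyan, M. Dzero, V. Gurarie and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).
[11] E. A. Yuzbashyan and O. Tsyplyatyev, Phys. Rev. B **79**, 132504 (2009).
[12] A. Grankin and V. Galitski, arXiv:2312.13391.
[13] H. Kurkjian, V. E. Colussi, P. Dyke, C. Vale and S. Musolino, arXiv:2310.08154.
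[14] A. L. Sakhnovich, arXiv:math/0511594; B. Fritzsche, B. Kirstein, I. Ya. Roitberg and A. L. Sakhnovich, arXiv:1112.1325.
[15] B. Simon, Ann. Math. **150**, 1029 (1999); F. Gesztesy and A. Sakhnovich, arXiv:1903.00779.
[16] F. J. Dyson, Commun. Math. Phys. **47**, 171 (1976).
[17] R. L. Frank, C. Hainzl, B. Schlein and R. Seiringer, arXiv:1504.05885.
[18] O. Penrose, Phys. Fluids **3**, 258 (1960).

---

# Supplementary material

## I. Solution of the BCS equations

We first keep $\Lambda$ finite, and large enough that $\gamma=1/(\pi\nu g_f)\ne0$. With

$$
S=\begin{pmatrix}n-\frac12&c\\c^*&\frac12-n\end{pmatrix},\qquad H(z,t)=\begin{pmatrix}z&\Delta\\\Delta^*&-z\end{pmatrix},
$$

Eq. (1) reads $i\partial_tS=[H(\varepsilon,t),S]$. Each $S$ is only rotated, so the solution exists at all times and $\Delta(t)$ is bounded and continuous.

Introduce the Lax matrix [6]

$$
L(z,t)=\gamma\sigma_z+\frac1\pi\int_0^\Lambda\frac{\sqrt\varepsilon\,S(\varepsilon,t)}{z-\varepsilon}\,d\varepsilon. \tag{S1}
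$$

The identity $H(\varepsilon)=H(z)-(z-\varepsilon)\sigma_z$ and the definition of $\Delta$ give $i\partial_tL=[H(z),L]$. Hence $L(z,t)=UL(z,0)U^{-1}$, where $i\partial_tU=H(z,t)U$ and $U(z,0)=1$.

Insert Eq. (2), the gap equation $-1/g_i=\nu\int_0^\Lambda\sqrt\varepsilon\,h\,d\varepsilon$, and $\delta=(1/g_f-1/g_i)/\pi\nu$. This yields

$$
L(z,0)=G(z)\begin{pmatrix}w&\Delta_i\\\Delta_i&-w\end{pmatrix}. \tag{S2}
$$

At large $|z|$, $L=\gamma\sigma_z+O(1/z)$ uniformly in $t$. The eigenvalue close to $-\gamma$ is then simple. Its eigenvector is $(\varphi(z,t),1)^T$, with $\varphi$ analytic and $O(1/z)$. By Eq. (S2), $\varphi(z,0)=i\hat A(z)$. Since $U$ transports eigenvectors,

$$
U\begin{pmatrix}i\hat A\\1\end{pmatrix}=\chi\begin{pmatrix}\varphi(z,t)\\1\end{pmatrix},\qquad \chi=e^{izt}\,[1+O(1/z)]. \tag{S3}
$$

The estimate on $\chi$ follows from the lower component, which obeys $i\partial_t\chi=(\Delta^*\varphi-z)\chi$.

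We next represent $U$ by Fourier integrals. Let $\alpha_t(s)$ and $\beta_t(s)$, for $0\le s\le t$, be the continuous solution of the Volterra system

$$
\begin{aligned}
\alpha_t(s)&=-i\int_s^t\Delta(t')\,\beta_{t'}(s)\,dt',\\
\beta_t(s)&=-i\Delta^*(t-s)-i\int_{t-s}^t\Delta^*(t')\,\alpha_{t'}(s-t+t')\,dt'.
\end{aligned} \tag{S4}
$$

Extend both by zero for $s>t$. Substitution in the integral form of $i\partial_tU=HU$ shows that the first column of $e^{izt}U$ is $(1+\hat\alpha,\hat\beta)^T$. The second column follows from $U_{22}(z)=U_{11}(z^*)^*$ and $U_{12}(z)=-U_{21}(z^*)^*$. Defining $p_t(s)=-i\beta_t^*(t-s)$ and $b_t(s)=\alpha_t^*(t-s)$ on $[0,t]$, we have

$$
e^{izt}U=\begin{pmatrix}1+\hat\alpha&-i\hat p\\\hat\beta&e^{2izt}+\hat b\end{pmatrix}. \tag{S5}
$$

Setting $s=0$ in Eq. (S4) gives

$$
p_t(t)=\Delta(t),\qquad \alpha_t(0)=-\int_0^t|\Delta|^2dt'. \tag{S6}
$$

The two rows of Eq. (S3) now read

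$$
(1+\hat\alpha)\hat A-\hat p=e^{2izt}O(1/z),\qquad i\hat\beta\hat A+\hat b=e^{2izt}O(1/z).
$$

By the Paley–Wiener theorem, a transform that is analytic and of this size in an upper half-plane belongs to a function that vanishes on $(0,t)$. On that interval, therefore, $p=A+K\alpha$ and $b=-iK\beta$. Conjugating the second relation and replacing $s$ by $t-s$, we obtain

$$
p=A+K\alpha,\qquad \alpha(s)=-\int_s^tA^*(s'-s)\,p(s')\,ds'=-(K^\dagger p)(s). \tag{S7}
$$

Together with Eq. (S6), this proves Eq. (7). Taking $s=0$ also gives

$$
\int_0^t|\Delta|^2dt'=\langle A,(1+KK^\dagger)^{-1}A\rangle=\|p_t\|^2+\|\alpha_t\|^2, \tag{S8}
$$

with the scalar product of $L^2(0,t)$.

To prove Eq. (8), write $KK^\dagger=\int_0^t|A_u\rangle\langle A_u|\,du$, where $A_u(s)=A(s-u)$ for $s>u$ and $A_u(s)=0$ otherwise. Let $D(t)=\det(1+K_tK_t^\dagger)$. Raising the lower limit of the integral from $0$ to $u_0$ produces a translate of $K_{t-u_0}K_{t-u_0}^\dagger$, and so changes $D(t)$ into $D(t-u_0)$. Differentiating at $u_0=0$ gives

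$$
\frac{D'(t)}{D(t)}=\langle A,(1+KK^\dagger)^{-1}A\rangle.
$$

With Eq. (S8), this is Eq. (8).

## II. Removal of the cutoff

We need a bound on $\hat A$ that is uniform in $\Lambda$. Write $z=x+iy$ with $y\ge\eta$, and take $\Lambda\ge\eta$ with $\eta$ large. Below, $C_1$ denotes a positive constant independent of $z$, $\eta$ and $\Lambda$. We use $\sqrt\varepsilon\,h\ge C_1/\sqrt\varepsilon$ at large $\varepsilon$, and distinguish three cases.

- If $y\le x\le\Lambda$, the interval $x-y<\varepsilon<x$ alone gives $\operatorname{Im}G\ge C_1/\sqrt x$.
- If $0<x<y$, the interval $\varepsilon<\eta$ gives $\operatorname{Im}G\ge C_1\sqrt\eta/|z|$.
- If $x\le0$ or $x\ge\Lambda$, all the numbers $1/(\varepsilon-z)$ lie in one quadrant. The modulus of the integral is then at least $1/\sqrt2$ times the integral of the modulus, and the interval $\varepsilon<\eta$ gives $|G|\ge C_1\sqrt\eta/|z|$.

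In every case $|zG|\ge C_1\sqrt\eta$. For $\eta$ fixed and large enough, it follows that $|w-z|\le|z|/2$. Thus $\hat A$ is analytic and $O(1/z)$ on $y\ge\eta$, uniformly in $\Lambda$.

Since $\hat A$ converges pointwise as $\Lambda\to\infty$, dominated convergence and Plancherel's theorem show that $A$ converges in $L^2(0,t)$ for every $t$.

The Hilbert–Schmidt norm of $K$ is at most $\sqrt t\,\|A\|$, and $\|(1+KK^\dagger)^{-1}\|\le1$. So $p$, $\alpha$, $D(t)$ and the number

$$
\Delta(t)-A(t)=\int_0^tA(t-s)\,\alpha_t(s)\,ds \tag{S9}
$$

depend continuously on $A\in L^2(0,t)$, uniformly for bounded $t$. This proves the convergence of $\Delta$, and Eqs. (7), (8) and (S8) pass to the limit.

At $\Lambda=\infty$ we have $\hat A=i\Delta_i/2z+O(|z|^{-3/2})$. Hence $A$ and $\Delta$ are continuous, with $\Delta(0)=\Delta_i$.

## III. Calculation of $G$ and counting of the roots

**Properties of $G$.** Use $h=2T\sum_{l\ge0}(\xi^2+\Omega_l^2)^{-1}$, with $\Omega_l^2=\Delta_i^2+(2l+1)^2\pi^2T^2$. Integrating term by term gives

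$$
G(z)=\sum_{l\ge0}\frac{T}{\operatorname{Re}q_l\,(q+q_l)(q+q_l^*)},\qquad q=\sqrt{-z},\quad q_l=\sqrt{-\mu+i\Omega_l}, \tag{S10}
$$

with principal square roots. At $T=0$ the sum becomes an integral. We use four properties.

1. $G$ is analytic in $q$ up to and across the line $\operatorname{Re}q=0$. For $T>0$ it is also smooth in $(\Delta_i^2,\mu,T)$.
2. $G$ has no zero in the closed upper half-plane. Indeed $\operatorname{Im}G>0$ there, except on $x\le0$, where $G>0$.
3. $G\simeq i/2\sqrt z$ at large $|z|$, up to the real axis, because $\sqrt\varepsilon\,h-1/2\sqrt\varepsilon$ is smooth and $O(\varepsilon^{-3/2})$ at large $\varepsilon$. In particular, $P$ is bounded.
4. $P(x)>0$ for $0<x\le\mu$, because $\operatorname{Re}[(q+q_l)(q+q_l^*)]=|q_l|^2-x>0$.

**Shape of $M$.** We show that $M$, which runs from $0$ to $\infty$, decreases on at most one interval. It clearly increases for $x>\mu$. For $0<x<\mu$, set

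$$
u=\mu-x,\qquad v=E/T,\qquad j=v/\sinh v,\qquad \kappa=1+j.
$$

Then $d\ln M/dx=1/2x-u\kappa/E^2$. So $M$ decreases exactly where $Y(u)\equiv u+E^2/2u\kappa<\mu$. With $\mathcal D=v\,d/dv$,

$$
2\kappa\,Y'(u)=Q-\frac{\Delta_i^2}{u^2},\qquad Q=1+2\kappa-\mathcal D\ln\kappa. \tag{S11}
$$

Let $\ell=v\coth v-1\ge0$. Then $\mathcal Dj=-j\ell$ and $\mathcal D\ell=\ell+1-j^2\ge0$. Hence $Q=1+2\kappa+j\ell/\kappa\ge3$, and

$$
\mathcal DQ\ge-2j\ell-j\ell^2=-j(v^2+j^2-1)\ge-\frac{v^3}{\sinh v}>-6.
$$

So $\mathcal DQ+2Q>0$, and $E^2Q$ increases with $u$. The same then holds for $u^2Q=(u^2/E^2)E^2Q$. At $T=0$ this is immediate, since $Q=3$.

By Eq. (S11), $Y'$ changes sign only once, from negative to positive. The set $Y<\mu$ is therefore an interval, possibly empty, as claimed.

**Winding numbers.** We follow the method of Penrose [18]. For $\delta\neq0$, the roots (9) are the zeros of

$$
f_\pm(z)=G(z)+\frac{\delta}{z-\mu\mp i\Delta_i}.
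$$

In the upper half-plane, $f_+$ has one pole and $f_-$ has none. On the real axis, with $M=0$ for $x\le0$,

$$
\operatorname{Im}f_\pm=\frac{M(x)\pm\delta\Delta_i}{E^2},\qquad \operatorname{Re}f_\pm=\frac{R_\pm(x)}{\Delta_i}\quad\text{wherever }\operatorname{Im}f_\pm=0. \tag{S12}
$$

On a large semicircle, $f_\pm\simeq i/2\sqrt z$ stays away from the negative real axis. The winding number is thus the signed number of crossings of that axis as $x$ runs along the real line. A crossing counts $-1$ if $M$ is increasing and $+1$ if $M$ is decreasing.

If $\pm\delta>0$, then $\operatorname{Im}f_\pm$ never vanishes. Hence $N_+=1$ for $\delta>0$ and $N_-=0$ for $\delta<0$. In the other cases, summing over the solutions $x_j$ of $M=|\delta|\Delta_i$,

$$
N_+=1-\!\!\sum_{R_+(x_j)<0}\!\!\operatorname{sgn}M'(x_j)\quad(\delta<0),\qquad
N_-=-\!\!\sum_{R_-(x_j)<0}\!\!\operatorname{sgn}M'(x_j)\quad(\delta>0). \tag{S13}
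$$

By property 4, $R_+>0$ for $x\le\mu$. Only the largest $x_j$ can exceed $\mu$, and $M'>0$ there. This gives $N_+\le1$ and the criterion for regime I.

At most one $x_j$ has $M'<0$, namely the middle one of three. This gives $N_-\le1$ and the criterion for regime III. No such $x_j$ exists if $\mu\le0$, or if $\delta\Delta_i>\max_{x\le\mu}M$.

Roots in the open half-plane persist under a small change of $\delta$. The bounds (10), which count multiplicity, therefore extend to the borderline depths.

**Integrated contact.** If there is no root, $\hat A=i(\sqrt{w^2+\Delta_i^2}-w)/\Delta_i$ is analytic in the upper half-plane. By properties 2 and 3 it is bounded by a constant times $1/(1+|z|)$. Then $A\in L^2(0,\infty)$, and Eq. (S8) gives $\int_0^\infty|\Delta|^2dt\le\|A\|^2<\infty$.

Conversely, suppose this integral is finite. By Eq. (S8), $p_t$ and $\alpha_t$ have weak limits $p$ and $\alpha$ in $L^2(0,\infty)$ along a sequence $t\to\infty$. Equation (S7) then gives $\hat A=\hat p/(1+\hat\alpha)$, which is meromorphic in the upper half-plane. A root would be simple by Eq. (10), and hence a branch point of $\hat A$. So there is no root.

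## IV. The limit $T\to T_c$

**Scaling form.** Let $\mu_c>0$, $\delta=\lambda\delta_*$ and $z=\mu+\Delta_i\zeta$. Since $G_c(\mu_c+i0)=(r+i)\sqrt{\mu_c}/4T_c$,

$$
\frac{w}{\Delta_i}\to\zeta+\lambda r-i\lambda. \tag{S14}
$$

Properties 1–3 give $|1/G|=O[(1+|z|)^{1/2}]$ uniformly near $T_c$. On a line $\operatorname{Im}\zeta=\eta$, with $\eta$ large, $\hat A$ therefore differs from its limit by at most a constant times $|\zeta|^{-3/2}$.

The transform of $I_1(2\tau)/\tau$ is $i/(\zeta+\sqrt{\zeta^2+1})$. Dominated convergence then gives, uniformly for bounded $\tau=\Delta_is$,

$$
e^{2i\mu s}A(s)/\Delta_i\to e^{2i\lambda r\tau}A_\lambda(\tau).
$$

Equation (7) is invariant under a common rescaling of $A$, $\Delta$ and $1/t$. Multiplying $A(s)$ by $e^{i\omega s}$, with $\omega$ real, multiplies $\Delta(t)$ by $e^{i\omega t}$. The continuity of Eq. (S9) now proves Eq. (16).

Hurwitz's theorem applied to Eq. (S14) gives roots at $\zeta\to-\lambda r+i(\lambda\pm1)$ whenever $\lambda\pm1>0$. This proves Eq. (18), and shows that $N_-=1$ for $\lambda>1$.

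**Thresholds.** Roots cannot escape to infinity, since $w\simeq z$ there. They cannot reach $x\le0$, where $w$ is real. So $N_\pm$ changes only at $\delta=\mp M(x)/\Delta_i$, where $x>0$ solves $R_\pm=0$, that is,

$$
\Delta_iP=\pm\,\xi\sqrt x\,h. \tag{S15}
$$

Both sides are smooth functions of $\sqrt x$, and $P$ is bounded. At $\Delta_i=0$ the right-hand side is $\pm\frac12\sqrt x\tanh(\xi/2T_c)$. It diverges at infinity, and its only zeros are simple ones, at $\sqrt x=0$ and, if $\mu_c>0$, at $\sqrt x=\sqrt{\mu_c}$. For small $\Delta_i$, the implicit function theorem thus gives all the solutions.

- Near $x=\mu_c>0$ there is one solution for each sign, $\xi\simeq\pm r\Delta_i$. It gives $\delta\simeq\mp\delta_*$.
- Near $x=0$ we find $\sqrt x\simeq\mp\Delta_iG_c(0)/[\mu_ch_c(0)]$. This is positive for the lower sign if $\mu_c>0$, and for the upper sign if $\mu_c<0$. In both cases $\delta\to\mu_cG_c(0)=\delta_c$.

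It remains to know $N_\pm$ between these thresholds. At small $|\delta|$, $(N_+,N_-)=(1,0)$. For $\delta\to-\infty$, $N_+=0$, because $R_+\to-\infty$ at large $x$. For $\delta\to+\infty$, $N_-=0$ by Sec. III. Finally, for $\mu_c>0$, $N_-=1$ at fixed $\lambda>1$. This proves Eq. (14).

To obtain Eq. (13), write $\mu_c=\varepsilon-\xi$ under the integral in $\mu_cG_c(0)$. Then use $\xi h_c=\frac12-(1+e^{\xi/T_c})^{-1}$ and the gap equation

$$
\frac1\pi\int_0^\infty\Big(\sqrt\varepsilon\,h-\frac1{2\sqrt\varepsilon}\Big)d\varepsilon=-\frac1{a_i\sqrt{8m}}.
$$

**Asymptotic gap for $\delta>\delta_c$.** The function $w_c$ is positive at $z=0$ and tends to $-\infty$ as $z\to-\infty$. It therefore has a negative zero $z_0$.

For small $\Delta_i$, a negative zero of multiplicity $J$ produces $J$ nearby solutions of $w=i\Delta_i$, none of them real. Those in the lower half-plane are conjugates of roots counted by $N_-$. Since $(N_+,N_-)=(1,0)$, the zero $z_0$ is unique and simple. Expanding $w$ around it gives $\operatorname{Im}z_*\simeq\Delta_i/w_c'(z_0)$, which is Eq. (15).

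For $h=1/2\xi$, one has $G=1/[2(q+q_i)]$ and $w=(q+q_i)(q_f-q)$, with $q_{i,f}=1/(a_{i,f}\sqrt{2m})$. Then $1/w'(z_0)=2q_f/(q_i+q_f)=2a_i/(a_i+a_f)$.
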